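# One Window per Agent: Near-Optimal Matchings from Rankings and Logarithmically Many Value Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider maximum weight matching in an $n$-vertex graph whose vertices are agents. Each agent reports a ranking of its neighbors, and numerical values must be obtained through queries. Prior work shows that $O(\log^2 n)$ queries per agent suffice for a constant-factor approximation (constant *distortion*) and that $\Omega(\log n/\log\log n)$ are necessary. We prove that the answer is $\Theta(\log n)$, even for distortion $1+\varepsilon$.

In general graphs we achieve distortion $1+\varepsilon$ deterministically with $O(\varepsilon^{-1}\log\varepsilon^{-1}\cdot\log n)$ queries per agent. For one-sided matching we use $O(\varepsilon^{-1}\log n+\varepsilon^{-5})$ queries, and we show that $\Omega(\varepsilon^{-1}\log n)$ are necessary even with randomization. Our main tool is a vertex-wise version of the matching composition lemma of Bernstein, Chen, Dudeja, Langley, Sidford, and Tu: it suffices to learn each agent's values in a single window of width $\mathrm{poly}(1/\varepsilon)$. By a separate argument, we also obtain distortion $1+\varepsilon$ in single-winner voting over $m$ alternatives with $O(\varepsilon^{-1}\log m)$ queries per voter.

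## 1 Introduction

In *one-sided matching*, $n$ agents are assigned to $n$ items so as to maximize the sum of the agents' values. More generally, the agents are the vertices of a graph, and an edge is worth the sum of the values that its endpoints have for each other. Agents can usually rank their options more easily than they can quantify them, so many mechanisms ask only for rankings. The worst-case ratio between the optimal welfare and the welfare of such a mechanism is its *distortion* [PR06, AFSV21]. With rankings alone, the distortion is polynomial in $n$ even for normalized values [FFZ14].

**Matching with Value Queries.** Amanatidis, Birmpas, Filos-Ratsikas, and Voudouris [ABFV21, ABFV22a] allow the mechanism to also ask each agent for a few exact values. For matching, they obtain constant distortion with $O(\log^2 n)$ queries per agent. They also show that deterministic mechanisms with $k$ queries have distortion $\Omega(n^{1/k}/k)$, so constant distortion requires $\Omega(\log n/\log\log n)$ queries.

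Later work determined what a constant number of queries can achieve. Two queries give distortion $\Theta(\sqrt n)$ [ABFV22b]. Ebadian and Shah [ES25] obtain distortion $O(k\,n^{1/k})$ with $k$ queries, which is $O(\log n)$ for $k=\Theta(\log n)$. These works leave the following question open.

> *How many queries per agent are needed for constant distortion? In particular, do $O(\log n)$ suffice?*

**Our Contribution.** We show that $O(\log n)$ queries suffice to come arbitrarily close to the optimum.

**Theorem 1.1** (Informal version of Theorem 5.2). *In general graphs, there is a deterministic mechanism with distortion $1+\varepsilon$ that makes $O(\varepsilon^{-1}\log\varepsilon^{-1}\cdot\log n)$ queries per agent.*

For one-sided matching we replace the factor $\log\varepsilon^{-1}$ by an additive term.

**Theorem 1.2** (Informal version of Theorem 5.3). *For one-sided matching, there is a deterministic mechanism with distortion $1+\varepsilon$ that makes $O(\varepsilon^{-1}\log n+\varepsilon^{-5})$ queries per agent.*

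For $\varepsilon\ge(\log n)^{-1/4}$, this is optimal in both parameters.

**Theorem 1.3** (Informal version of Theorem A.1). *For one-sided matching, distortion $1+\varepsilon$ requires $\Omega(\varepsilon^{-1}\log n)$ queries per agent, and constant distortion requires $\Omega(\log n)$. Both bounds hold for randomized mechanisms.*

Together with a simple greedy mechanism, these results determine the deterministic trade-off. For distortion $D$ bounded away from $1$ and at most $n^{1/3}$, the number of queries is $\Theta(\log n/\log D)$ (Corollary 5.5). The table compares our bounds with the best prior bounds that we know of, for $\varepsilon$ at least inverse polynomial.

| Setting | Distortion | Prior result | Our result |
|---|---|---|---|
| General graphs | $1+\varepsilon$ | $O(\varepsilon^{-1}\log^2 n)$, method of [ABFV22a] | $O(\varepsilon^{-1}\log\varepsilon^{-1}\log n)$ |
| One-sided | $1+\varepsilon$ | $O(\varepsilon^{-1}\log^2 n)$, method of [ABFV22a] | $O(\varepsilon^{-1}\log n+\varepsilon^{-5})$ |
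| One-sided, lower bound | $O(1)$ | $\Omega(\log n/\log\log n)$ [ABFV22a] | $\Omega(\log n)$ |
| Single-winner voting | $1+\varepsilon$ | $O(\varepsilon^{-1}\log^2 m)$, method of [ABFV21] | $O(\varepsilon^{-1}\log m)$ |

**Techniques.** Our starting point is the matching composition lemma of Bernstein, Chen, Dudeja, Langley, Sidford, and Tu [BCD+25], which was developed for dynamic matching. It says that a near-optimal matching can be assembled from overlapping weight windows of width $\mathrm{poly}(1/\varepsilon)$. Its proof substitutes known edges into an optimal matching and charges the light edges that are lost to much heavier ones. The earlier reduction of Gupta and Peng [GP13] uses separated windows of exponential width; Dudeja and Grilnberger [DG26] extend it to matroid intersection. Chen [Che26] narrows the overlapping windows to width $O(1/\varepsilon)$.

In all of these works, a single vertex can have edges in every window. We prove a composition lemma in which each *vertex* receives just one window. We also show how to locate these windows with $O(\varepsilon^{-1}\log(n/\varepsilon))$ queries per agent.

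**A Limitation of Our Mechanisms.** The queries that we ask one agent depend on the answers of other agents. The model allows this, but the threshold mechanism of [ABFV22a] does not need it. In general graphs, a factor of $\log\varepsilon^{-1}$ also remains between our upper and lower bounds.

**Overview of the Paper.** Section 2 sets up the model, and Section 3 explains our approach and states the main lemma. Section 4 proves the lemma, and Section 5 turns it into mechanisms. Section 6 treats voting, and Section 7 lists open problems. The lower bounds are in Appendix A.

### 1.1 Single-Winner Voting

The same question arises when voters must select one of $m$ alternatives. There, $O(\log^2 m)$ queries per voter suffice for constant distortion [ABFV21], and Caragiannis and Fehrs [CF24] show that deterministic mechanisms need $\Omega(\log m)$. We close this gap as well.

**Theorem 1.4** (Informal version of Theorem 6.1). *For single-winner voting, there is a deterministic mechanism with distortion $1+\varepsilon$ that makes $O(\varepsilon^{-1}\log m)$ queries per voter.*

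This theorem does not use the composition lemma. Its proof is a multiplicative weights argument.

## 2 Preliminaries

**Graphs and Values.** Let $G=(V,E)$ be a simple graph on $n$ vertices, which we call agents. Agent $u$ has a value $v_u(x)\ge0$ for each neighbor $x$, and the weight of an edge is $w(ux)=v_u(x)+v_x(u)$. We call the ordered pairs $(u,x)$ and $(x,u)$ the *sides* of this edge. For edge weights $w'$, we write $\mu_{w'}$ for the maximum $w'$-weight of a matching, and we let $\mu=\mu_w$.

One-sided matching is the case in which $G$ is bipartite and the vertices of one part, the *items*, are known to have all values zero. If a perfect matching of a complete bipartite graph is required, we extend our output arbitrarily. This cannot lower its weight.

**Mechanisms.** A mechanism is given $G$ and, for each agent, a ranking of its neighbors by nonincreasing value, with ties broken arbitrarily. It may adaptively query values $v_u(x)$, and each such query is charged to $u$. It has distortion at most $D$ if, on every instance, its output has expected weight at least $\mu/D$. An agent's *favorite* in a set is the member that it ranks highest.

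**Levels.** Fix $\varepsilon\in(0,1/2]$. Let $\theta_0$ be the largest value of any agent, which is found with one query per agent. We may assume $\theta_0>0$, and clearly $\theta_0\le\mu$. Let $\theta_t=\theta_0(1+\varepsilon)^{-t}$. The *level* of a value $z$ is
$$\mathrm{lev}(z)=\min\{t\ge0:\theta_t\le z\},$$
with $\mathrm{lev}(0)=\infty$. If $z\le\theta_0$ has finite level $s$, then $\theta_s\le z\le(1+\varepsilon)\theta_s$.

**Parameters.** Let $T=\lceil\log_{1+\varepsilon}(n/\varepsilon)\rceil$ and $K=\lceil1/\varepsilon\rceil$. Let $h$ be the least positive integer such that
$$(1+\varepsilon)^h\ge 2\Delta/\varepsilon,\qquad\text{where }\Delta=K(h+2)+1. \tag{1}$$
For $h=C\varepsilon^{-1}\ln\varepsilon^{-1}$, the left side is at least $\varepsilon^{-C/2}$ and the right side is $O(C\varepsilon^{-3}\ln\varepsilon^{-1})$. Hence $h=O(\varepsilon^{-1}\log\varepsilon^{-1})$ and $(1+\varepsilon)^h=\mathrm{poly}(1/\varepsilon)$.

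## 3 Technical Overview

We first recall where the bound $O(\log^2 n)$ comes from (Section 3.1). We then explain why existing weight reductions do not improve it (Section 3.2) and state our main lemma (Section 3.3).

### 3.1 The Threshold Mechanism of Amanatidis et al.

For any threshold $\theta$, the neighbors that $u$ values at $\theta$ or more form a prefix of its ranking. Binary search finds this prefix with $\lceil\log_2 n\rceil$ queries. The mechanism of [ABFV22a] does this for a geometric sequence of thresholds, and then optimizes over the rounded values. Only values below $\varepsilon\theta_0/n$ can be ignored in general. So there are about $\varepsilon^{-1}\log n$ thresholds, and each costs a binary search.

### 3.2 Global Windows Do Not Save Queries

The lemma of [BCD+25] cuts the weight axis into intervals and pads each by a factor of $1/\varepsilon$ in both directions. The union of near-optimal matchings of the padded intervals then contains a near-optimal matching of the whole graph. Each interval needs only $O(\varepsilon^{-1}\log\varepsilon^{-1})$ thresholds. However, an agent may take part in every interval, so the total does not decrease.

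We would like each agent to search in only one window. That window cannot simply be placed at the agent's top value. Suppose that all agents value one common item at $1$, and that each also has a private item worth $n^{-1/2}$. Almost all of the welfare then lies far below the top values. Thus a few agents should look at the top while the rest look lower, and this choice must be coordinated.

### 3.3 One Window per Agent: the Window Composition Lemma

We give each agent $u$ a *start* $t_u\in\{0,\dots,T\}\cup\{\infty\}$. If $t_u$ is finite, the *window* of $u$ is $[\theta_{t_u+h},\theta_{t_u}]$. We round the values in the window down, cap those above it, and erase those below it:
$$\hat v_u(x)=\begin{cases}\theta_{\max\{\mathrm{lev}(v_u(x)),\,t_u\}}&\text{if }t_u<\infty\text{ and }\mathrm{lev}(v_u(x))\le t_u+h,\\ 0&\text{otherwise.}\end{cases}$$
Let $\hat w(ux)=\hat v_u(x)+\hat v_x(u)$. Then $\hat w\le w$. Each function $\hat v_u$ takes at most $h+2$ values and is determined by $h+1$ binary searches.

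There are two ways to lose weight.

- **Values below a window.** As in [BCD+25], the padding makes these negligible compared with the heavier edge that caused the window to be opened.
- **Values above a window.** We call a side $(u,x)$ *blocked* if its level $s=\mathrm{lev}(v_u(x))$ satisfies $s\le T$ and $s<t_u$. For each blocked side, we make sure that $x$ has $K$ private substitutes for $u$.

The next definition records both requirements.

**Definition 3.1** (Screening). A *screening* consists of starts $t_u$ and pairwise disjoint sets $R(x)$ of neighbors of $x$, called the *recruits* of $x$, with the following properties.

- **(S1)** Every $a\in R(x)$ has $t_a<\infty$ and $v_a(x)\ge\theta_{t_a}$.
- **(S2)** If $(u,x)$ is blocked and has level $s$, then $t_x\le s$, and $R(x)$ contains $K$ agents $a$ with $t_a\le s$ and $\hat v_x(a)=\hat v_x(u)$.
- **(S3)** $\sum_{u:\,t_u<\infty}\theta_{t_u}\le2\Delta\mu$.

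**Lemma 3.2** (Window Composition Lemma). *For every screening, $\mu_{\hat w}\ge(1-5\varepsilon)\mu$.*

The overlap between windows is essential. An agent recruited at value $\theta$ may be matched in the optimum along an edge of weight $\theta/10$, in competition with agents whose windows start lower. Its window must therefore extend into theirs.

To find a screening, we sweep the thresholds downward. At each threshold, an agent without a window needs to test only its favorite among the neighbors that would still accept it. This costs one query and no search.

## 4 Window Composition and Substitution Lemmas

We begin with a substitution lemma, which plays the role of the one in [BCD+25]. Since every replaced edge has many private substitutes, a random choice among them causes few conflicts.

**Lemma 4.1** (Substitution Lemma). *Let $w'$ be nonnegative edge weights, let $M=M_0\sqcup M_1$ be a matching, and let $b:M\to\mathbb R_{\ge0}$. Suppose that:*

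1. *every $e\in M_0$ has $w'(e)\ge b(e)$;*
2. *every $e\in M_1$ has an endpoint $x_e$ and a set $R_e$ of $K$ neighbors of $x_e$ such that $w'(ax_e)\ge b(e)$ for all $a\in R_e$;*
3. *the sets $R_e$ are pairwise disjoint.*

*Then $\mu_{w'}\ge(1-2/K)\sum_{e\in M}b(e)$.*

*Proof.* For $e\in M_1$, pick $a_e\in R_e$ uniformly at random and let $f(e)=a_ex_e$. For $e\in M_0$, let $f(e)=e$. Say that $e\in M$ is *hit* if one of its endpoints equals $a_{e'}$ for some $e'\ne e$. A vertex lies in at most one set $R_{e'}$, so it is picked with probability at most $1/K$. Thus each edge is hit with probability at most $2/K$.

We claim that the edges $f(e)$, over all $e$ that are not hit, form a matching. Every vertex of $f(e)$ is either an endpoint of $e$ or equal to $a_e$. Suppose that a vertex $z$ lies in both $f(e)$ and $f(e')$, where $e\ne e'$. It cannot be an endpoint of both $e$ and $e'$, because $M$ is a matching. It cannot equal both $a_e$ and $a_{e'}$, by assumption 3. So $z$ is an endpoint of one of the two edges and is picked by the other, and the first edge is hit. This proves the claim.

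Since $w'(f(e))\ge b(e)$ for every outcome, the expected weight of this matching is at least $(1-2/K)\sum_e b(e)$. ∎

Next we bound the values that fall below the windows. Define the *floor* of $u$ as $\varphi_u=\theta_{t_u+h}$ if $t_u<\infty$, and as $\varphi_u=\theta_T$ otherwise.

**Lemma 4.2.** *For every screening, $\sum_u\varphi_u\le2\varepsilon\mu$. Moreover, every side $(u,x)$ that is not blocked satisfies*
$$v_u(x)\le(1+\varepsilon)\hat v_u(x)+\varphi_u. \tag{2}$$

*Proof.* By (S3) and (1), the agents with finite start contribute at most $(1+\varepsilon)^{-h}\cdot2\Delta\mu\le\varepsilon\mu$. The others contribute at most $n\theta_T\le\varepsilon\theta_0\le\varepsilon\mu$.

Let $(u,x)$ be a side of level $s$ that is not blocked. If $t_u=\infty$, then $s>T$, so $v_u(x)<\theta_T=\varphi_u$. Otherwise $t_u\le T$, and therefore $s\ge t_u$. If $s\le t_u+h$, then $\hat v_u(x)=\theta_s\ge v_u(x)/(1+\varepsilon)$. If $s>t_u+h$, then $v_u(x)<\theta_{t_u+h}=\varphi_u$. ∎

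We now combine the two lemmas.

*Proof of Lemma 3.2.* Let $M$ be a maximum weight matching. For $e=ux\in M$, define
$$b(e)=\frac{\max\{0,\;w(e)-\varphi_u-\varphi_x\}}{1+\varepsilon}.$$
By Lemma 4.2, $\sum_{e\in M}b(e)\ge(1-2\varepsilon)\mu/(1+\varepsilon)$.

Let $M_0$ consist of the edges of $M$ with no blocked side. Applying (2) to both sides gives $\hat w(e)\ge b(e)$ for every $e\in M_0$.

Now let $e=ux\in M_1:=M\setminus M_0$, where $(u,x)$ is blocked and has level $s$. By (S2), $t_x\le s<t_u$. If $(x,u)$ were also blocked, the same argument would give $t_u<t_x$. So $(x,u)$ is not blocked.

Let $x_e=x$, and let $R_e\subseteq R(x)$ be the $K$ agents given by (S2). For $a\in R_e$, property (S1) gives $\hat v_a(x)=\theta_{t_a}\ge\theta_s$, and (S2) gives $\hat v_x(a)=\hat v_x(u)$. Using (2) for the side $(x,u)$, we obtain
$$w(e)\le(1+\varepsilon)\theta_s+(1+\varepsilon)\hat v_x(u)+\varphi_x\le(1+\varepsilon)\hat w(ax)+\varphi_x.$$
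Hence $\hat w(ax)\ge b(e)$.

The vertices $x_e$ are distinct, so the sets $R_e$ are disjoint. Lemma 4.1 now gives
$$\mu_{\hat w}\ge\Big(1-\frac2K\Big)\frac{1-2\varepsilon}{1+\varepsilon}\,\mu\ge(1-2\varepsilon)^2(1-\varepsilon)\mu\ge(1-5\varepsilon)\mu.\qquad∎$$

## 5 Framework

Section 5.1 computes a screening, and Section 5.2 derives the mechanism for general graphs. Section 5.3 removes the binary searches in the one-sided case. Section 5.4 handles large distortion.

### 5.1 Computing a Screening

Each agent is *asleep* until it receives a window, and *awake* afterwards. We say that $x$ is *open to* a neighbor $u$ if $x$ is asleep, or if fewer than $K$ recruits $a\in R(x)$ have $\hat v_x(a)=\hat v_x(u)$. This can be tested without queries, because $\hat v_x$ is learned when $x$ wakes.

Letting one endpoint accept several partners is a familiar device. It appears in streaming matching [KMM12] and in the choice of queries in [ABFV22b, ES25].

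> **Algorithm 1: Screening**
>
> Initially every agent is asleep, with $t_u=\infty$ and $R(u)=\emptyset$.
>
> For each round $t=0,1,\dots,T$, go through the agents in a fixed order. For each agent $u$ that is asleep at its turn and has a neighbor open to it:
>
> 1. Let $x$ be the favorite of $u$ among the neighbors open to it. Query $v_u(x)$.
> 2. If $v_u(x)\ge\theta_t$, then wake $u$, wake $x$ if it is asleep, and add $u$ to $R(x)$.
>
> To *wake* an agent $y$ in round $t$, set $t_y=t$ and compute $\hat v_y$ by binary search for each of the thresholds $\theta_t,\dots,\theta_{t+h}$.

**Lemma 5.1.** *Algorithm 1 outputs a screening. It makes at most $T+1+(h+1)\lceil\log_2n\rceil$ queries to each agent.*

*Proof.* An agent answers at most one query per round while it is asleep, and it wakes at most once. This gives the query bound. An agent is recruited only at the moment it wakes, so the sets $R(x)$ are disjoint. Property (S1) is the test in Step 2.

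For (S2), let $(u,x)$ be blocked with level $s$. Since $t_u>s$, agent $u$ was asleep throughout round $s$. Suppose that $x$ had been open to $u$ at its turn in that round. Then the favorite open neighbor of $u$ would have value at least $v_u(x)\ge\theta_s$, and $u$ would have woken. So $x$ was not open to $u$. At that moment, $x$ was therefore awake and had $K$ recruits $a$ with $\hat v_x(a)=\hat v_x(u)$. All of these agents, and $x$ itself, woke in round $s$ or earlier.

For (S3), let $H$ be the set of edges $ax$ with $a\in R(x)$. Every awake agent $y$ is an endpoint of an edge of $H$ that was added in round $t_y$, and this edge has weight at least $\theta_{t_y}$. Hence
$$\sum_{y:\,t_y<\infty}\theta_{t_y}\le2w(H).$$

When an edge is added to $H$, its recruited endpoint was previously isolated in $H$. Thus $H$ is a forest. An agent has at most $K$ recruits for each of the $h+2$ possible windowed values, and it is recruited at most once. So $H$ has maximum degree at most $\Delta$. Such a forest is a union of $\Delta$ matchings, which gives $w(H)\le\Delta\mu$. ∎

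### 5.2 General Graphs

**Theorem 5.2.** *For every $\varepsilon\in(0,1/2]$, there is a deterministic mechanism for matching in $n$-vertex graphs with distortion at most $1+\varepsilon$. It makes $O(\varepsilon^{-1}\log\varepsilon^{-1}\cdot\log n)$ queries to each agent.*

*Proof.* Find $\theta_0$, run Algorithm 1, and output a matching $M$ of maximum $\hat w$-weight. All weights $\hat w$ are known at this point. By Lemmas 3.2 and 5.1,
$$w(M)\ge\hat w(M)\ge(1-5\varepsilon)\mu.$$
The query bound follows from $T=O(\varepsilon^{-1}\log(n/\varepsilon))$ and $h=O(\varepsilon^{-1}\log\varepsilon^{-1})$. Replacing $\varepsilon$ by $\varepsilon/10$ gives distortion at most $1+\varepsilon$. ∎

### 5.3 Additive Overhead for One-Sided Matching

In this subsection, "agent" refers only to the vertices that are not items. Once the windows are located, we run an ascending auction [DGS86, Ber88] instead of the binary searches. Each agent's bid increment is tied to its own window.

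**Theorem 5.3.** *For every $\varepsilon\in(0,1/2]$, there is a deterministic mechanism for one-sided matching with distortion at most $1+\varepsilon$. It makes $O(\varepsilon^{-1}\log n+\varepsilon^{-5})$ queries to each agent.*

*Proof.* **Screening without search.** An item never passes the test in Step 2, so we may skip its turns. Also $\hat v_x\equiv0$ for every item $x$, so an item is open exactly when it has fewer than $K$ recruits. We can therefore compute the starts of Algorithm 1 without any binary search, using $T+2$ queries per agent including the one for $\theta_0$.

Every awake agent is a recruit, and $H$ is a union of disjoint stars with at most $K$ edges each. Thus $\sum_u\theta_{t_u}\le K\mu$, where the sum is over awake agents. For an awake agent $u$, define
$$\tilde v_u(x)=\min\{v_u(x),\theta_{t_u}\},\qquad\delta_u=\theta_{t_u}/K^2.$$
Let $\tilde v_u\equiv0$ for the other agents. Since $\hat v\le\tilde v\le v$, Lemma 3.2 gives $\mu_{\tilde v}\ge(1-5\varepsilon)\mu$. Also $\sum_u\delta_u\le\varepsilon\mu$.

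**The auction.** All prices $p_x$ start at zero, and all awake agents start unmatched and in play. While some agent $u$ in play is unmatched, do the following.

1. If $u$ has already made $K^3$ bids, remove it from play as *exhausted*, and skip Steps 2 and 3.
2. For each $k=0,\dots,K^2$, query the favorite of $u$ among the items of price at most $k\delta_u$, if there is one. Let $\sigma$ be the largest surplus $\tilde v_u(x)-p_x$ among these items, with $\sigma=-\infty$ if there are none.
3. If $\sigma\le0$, remove $u$ from play as *priced out*. Otherwise $u$ *bids*: it takes an item $x$ attaining $\sigma$ from its current holder, if any, and $p_x$ increases by $\delta_u$.

Output the final matching $M$. Each agent executes Step 2 at most $K^3$ times, so it answers $O(\varepsilon^{-5})$ queries in the auction.

**Approximation.** Whenever $u$ executes Step 2, every item $y$ adjacent to $u$ satisfies
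$$\tilde v_u(y)-p_y\le\max\{\sigma,0\}+\delta_u. \tag{3}$$
This is clear if $p_y>\theta_{t_u}$. Otherwise, the query for $k=\lceil p_y/\delta_u\rceil$ returns an item that $u$ values at least as much as $y$ and that costs at most $p_y+\delta_u$. Prices never fall, so (3) remains true afterwards.

At the final prices, let $s_u=\max\{0,\max_y(\tilde v_u(y)-p_y)\}$. Each edge $uy$ has $\tilde v_u(y)\le s_u+p_y$, so $\mu_{\tilde v}\le\sum_xp_x+\sum_us_u$. Agents that never woke have $s_u=0$. The awake agents are of three kinds.

- If $u$ is priced out, then $s_u\le\delta_u$ by (3).
- If $u$ holds $x$, then its last bid left it with surplus $\sigma-\delta_u$. So $s_u\le\tilde v_u(x)-p_x+2\delta_u$ by (3).
- If $u$ is exhausted, then $s_u\le\theta_{t_u}=K^2\delta_u$.

Every item of positive price is matched. Summing the bounds gives
$$\mu_{\tilde v}\le\tilde v(M)+2\varepsilon\mu+K^2\sum_{u\text{ exhausted}}\delta_u.$$

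An exhausted agent has raised prices by $K^3\delta_u$ in total, and an item $x$ held by $u$ has $p_x\le\tilde v_u(x)+\delta_u$. Therefore
$$K^3\sum_{u\text{ exhausted}}\delta_u\le\sum_xp_x\le\tilde v(M)+\varepsilon\mu\le2\mu.$$
It follows that $w(M)\ge\tilde v(M)\ge\mu_{\tilde v}-4\varepsilon\mu\ge(1-9\varepsilon)\mu$. Replacing $\varepsilon$ by $\varepsilon/18$ completes the proof. ∎

### 5.4 The Trade-Off for Larger Distortion

Windows are needed to get close to the optimum. For large distortion, the standard decreasing-threshold greedy algorithm (see, e.g., [BV14]) is enough, because each of its rounds takes only one query per agent.

**Lemma 5.4.** *For every $\rho>1$, there is a deterministic mechanism for general graphs with distortion at most $4\rho+1$ that makes at most $\lceil\log_\rho n\rceil+2$ queries to each agent.*

*Proof.* Find $\theta_0$, and let $\vartheta_t=\theta_0\rho^{-t}$ for $t=0,\dots,T'$, where $T'=\lceil\log_\rho n\rceil$. In round $t$, each unmatched agent in turn queries its favorite unmatched neighbor, and the two are matched if the value is at least $\vartheta_t$. Let $M$ be the result. Round $0$ matches at least one pair, so $w(M)\ge\theta_0$.

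Consider an edge $ux$ of an optimal matching, with $v_u(x)\ge v_x(u)$. Suppose that $v_u(x)\ge\vartheta_{T'}$, and let $s$ be the first round with $\vartheta_s\le v_u(x)$. After round $s$, one of $u$ and $x$ is matched by an edge of weight at least $\vartheta_s\ge w(ux)/(2\rho)$. We charge $ux$ to this edge. Each edge of $M$ is charged at most twice, so these optimal edges weigh at most $4\rho\,w(M)$ in total.

The remaining optimal edges weigh at most $n\vartheta_{T'}\le\theta_0\le w(M)$ in total. ∎

**Corollary 5.5.** *Fix $\varepsilon>0$ and let $1+\varepsilon\le D\le n^{1/3}$. The number of queries per agent needed for deterministic distortion $D$ is $\Theta(\log n/\log D)$, both for one-sided matching and for general graphs.*

*Proof.* For the upper bound, use Theorem 5.2 if $D<9$, and Lemma 5.4 with $\rho=(D-1)/4$ otherwise. The lower bound is Theorem A.1. ∎

## 6 Single-Winner Voting

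**Model Definition.** Each voter $i$ has a value $v_i(a)\ge0$ for each of $m\ge2$ alternatives, and reports a ranking by nonincreasing value. The mechanism may query values and must select one alternative. Let $\mathrm{OPT}=\max_a\sum_iv_i(a)$. Distortion is defined as before.

**Theorem 6.1.** *For every $\varepsilon\in(0,1/2]$, there is a deterministic voting mechanism with distortion at most $1+\varepsilon$ that makes $O(\varepsilon^{-1}\log m)$ queries to each voter.*

Here a voter may matter at every scale, so we do not assign windows. Instead, we use an exponential potential, as in multiplicative weights and pessimistic estimators [Rag88, AHK12]. It directs each voter's queries to the alternatives whose welfare is currently least certain.

**The Mechanism.** Query each voter's favorite alternative. Let $z_i$ be the answer of voter $i$, and let $\tau=\max_iz_i$, which we may assume is positive. Then $\tau\le\mathrm{OPT}$ and $\sum_iz_i\le m\cdot\mathrm{OPT}$. Set $\eta=(\ln m)/(\varepsilon\tau)$.

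We process the voters one at a time. For voter $i$, we obtain bounds $\ell_i(a)\le v_i(a)\le u_i(a)$ on all of its values. Let $L(a)$ and $U(a)$ be the sums of these bounds over the voters processed so far. Define
$$\Phi=\sum_a\exp\big(\eta\,(U(a)-(1+\varepsilon)L(a))\big),$$
and let $p(a)$ be the share of alternative $a$ in this sum. At the end, we output an alternative that maximizes $L$.

Consider the next voter $i$, with ranking $a_1\succ\dots\succ a_m$. Append a dummy alternative of value $0$ and mass $p=0$, and regard it as queried. A *gap* $g$ is the possibly empty set of alternatives strictly between two consecutive queried ones. Let $u_g\ge\ell_g$ be the values of its upper and lower endpoints, and let $d_g=u_g-\ell_g$. If its upper endpoint is $a_k$, let
$$F_g=1/m+p(\{a_1,\dots,a_k\}).$$
We query voter $i$ in two stages.

1. While the lowest gap $g$ has $p(g)>\varepsilon F_g/3$, query the first member of $g$ at which the cumulative mass within $g$ exceeds $\varepsilon F_g/3$.
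2. While some gap has $p(g)>\varepsilon F_ge^{-\eta d_g}$, query a $p$-median of $g$. This splits $g$ into two gaps, each of mass at most $p(g)/2$.

We then set $u_i(a)=\ell_i(a)=v_i(a)$ for queried $a$. For $a$ in a gap $g$, we set $u_i(a)=u_g$ and $\ell_i(a)=\ell_g$.

**Lemma 6.2.** *Each voter answers $O(\varepsilon^{-1}\log m)$ queries.*

*Proof.* Each query of Stage 1 multiplies $F_g$ for the lowest gap by more than $1+\varepsilon/3$. This quantity lies in $[1/m,2]$, so there are $O(\varepsilon^{-1}\log m)$ such queries. Afterwards, every gap has $p(g)\le\varepsilon F_g/3$.

Give these gaps depth $0$, and give the two parts of a split gap depth one more than their parent. Splitting does not decrease $F$, so a gap of depth $j$ has $p(g)\le2^{-j}\varepsilon F_g/3$. If it is split, then $e^{\eta d_g}>3\cdot2^j$, and hence $j+1\le\eta d_g/\ln2$.

Call a split gap *minimal* if neither of its parts is split. Every split gap contains a minimal one, and a minimal one of depth $j$ is contained in exactly $j+1$ split gaps, counting itself. The minimal gaps do not overlap, so their drops $d_g$ sum to at most $z_i\le\tau$. Stage 2 therefore makes at most $\eta\tau/\ln2=\varepsilon^{-1}\log_2m$ queries. ∎

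**Lemma 6.3.** *Processing voter $i$ multiplies $\Phi$ by at most $1+\eta\varepsilon z_i/m$.*

*Proof.* Let $\psi(z)=1-e^{-\eta\varepsilon z}$. The factor by which $\Phi$ changes is
$$\sum_ap(a)\,e^{\eta(u_i(a)-(1+\varepsilon)\ell_i(a))}=1-\sum_ap(a)\,\psi(\ell_i(a))+\sum_gp(g)\,e^{-\eta\varepsilon\ell_g}\big(e^{\eta d_g}-1\big). \tag{4}$$
After Stage 2, every gap has $p(g)\le\varepsilon F_ge^{-\eta d_g}$. By concavity, $\varepsilon(1-e^{-y})\le1-e^{-\varepsilon y}$ for $y\ge0$. So the term of gap $g$ in (4) is at most
$$F_g\,e^{-\eta\varepsilon\ell_g}\big(1-e^{-\eta\varepsilon d_g}\big)=F_g\big(\psi(u_g)-\psi(\ell_g)\big).$$

Now expand $F_g$ and sum over the gaps. The mass $p(a)$ appears in exactly the gaps whose upper endpoint is ranked at or below $a$. Over these gaps, the differences telescope to $\psi(\ell_i(a))$. The mass $1/m$ appears in every gap. Hence
$$\sum_gF_g\big(\psi(u_g)-\psi(\ell_g)\big)=\frac{\psi(z_i)}m+\sum_ap(a)\,\psi(\ell_i(a)).$$
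Substituting into (4) and using $\psi(z)\le\eta\varepsilon z$ proves the lemma. ∎

*Proof of Theorem 6.1.* Initially $\Phi=m$. By Lemma 6.3, at the end
$$\Phi\le m\exp\Big(\eta\varepsilon\sum_iz_i/m\Big)\le m\exp(\eta\varepsilon\cdot\mathrm{OPT}).$$
For an optimal alternative $a^*$, this gives
$$\mathrm{OPT}\le U(a^*)\le(1+\varepsilon)L(a^*)+\frac{\ln m}{\eta}+\varepsilon\,\mathrm{OPT}\le(1+\varepsilon)L(a^*)+2\varepsilon\,\mathrm{OPT}.$$
The selected alternative therefore has welfare at least $L(a^*)\ge(1-3\varepsilon)\mathrm{OPT}$. Replacing $\varepsilon$ by $\varepsilon/6$ and applying Lemma 6.2 completes the proof. ∎

## 7 Open Problems

1. Is the factor $\log\varepsilon^{-1}$ in Theorem 5.2 necessary in general graphs? Can the additive term in Theorem 5.3 be removed?
2. Can constant distortion be achieved with $O(\log n)$ queries if each agent's queries may depend only on the rankings and on its own answers?
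3. Our screening tests an edge with one query, because the windowed value of an awake endpoint is already known. For coalitions of three agents, two members may be unknown at once. Do $O(\log n)$ queries still give distortion $1+\varepsilon$?

## A Logarithmically Many Queries Are Necessary

**Theorem A.1.** *Let $n$ be sufficiently large and let $1+n^{-1/3}\le D\le n^{1/3}$. Consider a mechanism for one-sided matching with $n$ agents and $n$ items. Suppose that it has distortion at most $D$ and makes at most $qn$ queries in total on every instance.*

1. *If it is deterministic, then $q=\Omega(\log n/\log D)$.*
2. *If it is randomized, then $q+1=\Omega(\log n/(D\log D))$.*

**Proof Intuition.** As in the lower bounds of [ABFV22a], we arrange the items in tiers of geometrically decreasing value, and we hide a few agents with higher values. Every tier contributes about the same welfare. A query to an agent in one tier does not reveal whether it has a higher value in another. So the mechanism must ask many agents about many tiers.

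*Proof.* **The instance.** Let
$$\rho=1+4(D-1),\qquad k=\Big\lfloor\frac{\ln n}{2\ln\rho}\Big\rfloor.$$
For large $n$, the range of $D$ gives $1\le k\le\sqrt n/20$. Since $\rho\le D^4$, we also have $k=\Omega(\log n/\log D)$.

For $j=1,\dots,k$, tier $j$ contains $b_j=\lceil4\rho^j\rceil$ items. Then
$$4\le b_j\rho^{-j}\le5,\qquad\sum_jb_j\le5k\sqrt n\le n/4.$$
All other items are worth $0$ to everyone. All agents report the same ranking, which lists the tiers in order and the other items last.

An *ordinary* agent values each item of tier $j$ at $\rho^{-j}$. A *$j$-special* agent has the same values, except that it values each item of tier $j$ at $\rho^{-(j-1)}$. Both kinds are consistent with the ranking.

Let $B=\sum_jb_j\rho^{-j}$, so that $4k\le B\le5k$. Let $X_j$ be the number of $j$-special agents, and let $Y_j$ be the number of them that receive an item of tier $j$ in the output $M$. Then
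$$\mu\ge B+(\rho-1)\sum_j\rho^{-j}\min\{b_j,X_j\},\qquad w(M)\le B+(\rho-1)\sum_j\rho^{-j}Y_j. \tag{5}$$

**Deterministic mechanisms.** Suppose that $q\le k/4$, and run the mechanism on the instance in which all agents are ordinary. Call a tier *free* if at most $n/2$ agents are queried about it. At most $2q$ tiers are not free, so at least $k/2$ are free.

For each free tier $j$, choose $b_j$ agents that were neither queried about tier $j$ nor assigned an item from it, using distinct agents for distinct tiers. This is possible because at least $n/2-\sum_ib_i\ge n/4$ candidates remain at each step. Make the chosen agents $j$-special.

The run of the mechanism does not change, and every $Y_j$ is zero. By (5), $w(M)\le B$, whereas
$$\mu\ge B+4(D-1)\cdot2k\ge B\big(1+\tfrac85(D-1)\big)>DB.$$
This contradicts the distortion bound, so $q>k/4$.

**Randomized mechanisms.** Independently for each agent, make it $j$-special with probability $\pi_j=2b_j/n$ for each $j$, and ordinary otherwise. Note that $\sum_j\pi_j\le1/2$.

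The variable $X_j$ has mean $2b_j$ and variance at most $2b_j$. By Chebyshev's inequality, $\Pr[X_j<b_j]\le2/b_j\le1/2$. So (5) gives
$$\mathbb E[\mu]\ge B+(\rho-1)B/2=(2D-1)B.$$

After the mechanism stops, query every matched agent on its assigned item. The total number of queries is now at most $(q+1)n$, and $Y_j$ is at most the number of agents discovered to be $j$-special.

Let $Q_j$ be the number of queries about tier $j$. Conditioned on the history, each of them discovers a new $j$-special agent with probability at most $\pi_j/(1-\sum_i\pi_i)\le2\pi_j$. Hence
$$\mathbb E\Big[\sum_j\rho^{-j}Y_j\Big]\le\sum_j\frac{4b_j\rho^{-j}}n\,\mathbb E[Q_j]\le20(q+1)\le\frac{5(q+1)}kB.$$

By (5), $\mathbb E[w(M)]\le B\big(1+20(D-1)(q+1)/k\big)$. On the other hand, the distortion bound requires
$$\mathbb E[w(M)]\ge\mathbb E[\mu]/D\ge B\big(1+(D-1)/D\big).$$
Therefore $q+1\ge k/(20D)$. ∎
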